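\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\kr}{\ensuremath{\mathbf{K}_\mathcal{R}}}
\newcommand{\grkr}{\ensuremath{\mathbf{Gr}(\mathbf{K}_\mathcal{R})}}
\newcommand{\grkrri}{\ensuremath{\mathbf{Gr}(\mathbf{K}_{\mathcal{R}^{-1}_\cap})}}
\newcommand{\pml}{\ensuremath{\mathbf{Pr}(\mathbf{K}_\mathcal{R})}}
\newcommand{\pmli}{\ensuremath{\mathbf{Pr}(\mathbf{K}_{\mathcal{R}^{-1}})}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\nspace}{\textsc{NSpace}}
\newcommand{\dspace}{\textsc{DSpace}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tp}{\mathit{tp}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
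\newtheorem{corollary}[definition]{Corollary}

\title{Linear Space Reasoning for Graded Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
{\small
We show that satisfiability of the graded modal logic \grkr, with numbers coded
in binary, can be decided in deterministic linear space. This sharpens Tobies'
\pspace{} bound to the bound known for modal logic without counting, and it is
optimal under the Exponential Time Hypothesis. The method extends to Presburger
modal logic, where it uses space $\Oh(n\log n)$ on formulae of size $n$. For
\grkrri, the graded logic with inverse relations and intersection, we obtain
space $\Oh(n^2)$ and prove that any asymptotic improvement would improve
Savitch's Theorem for linear space. As a by-product, feasibility of integer
programs with $m$ equations and coefficients bounded by $\Delta$ is decided in
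time $(m\Delta)^{\Oh(m)}$, up to a polynomial factor, and polynomial space.
}

\section{Introduction}

Graded modalities \cite{Fin72} bound the number of accessible worlds that have a
given property. Adding them to the multi-modal logic \kr{} gives the logic
\grkr, which is used in knowledge representation under the name
$\mathcal{ALCQ}$. If numbers are written in binary, a short formula can force a
world to have exponentially many successors. It is therefore natural to ask how
much memory the ability to count really costs.

Without counting, the situation is well understood. Satisfiability for \kr{} is
\pspace-complete \cite{Lad77}. Hudelmaier \cite{Hud96} gave a procedure that uses
space $\Oh(n\log n)$, and Hemaspaandra \cite{Hem00} showed that deterministic
linear space is enough.

With counting, much less is known. Tobies \cite{Tob01a} proved that \grkr{} is
in \pspace{} under binary coding. His algorithm is non-deterministic, and his
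analysis gives $\Oh(n^5)$ bits, which Savitch's Theorem \cite{Sav70} turns into
deterministic space $\Oh(n^{10})$. He also proved membership in \pspace{} for
the extension \grkrri{} by inverse relations and intersection, and later for safe
Boolean combinations of relations \cite{Tob01b}. Subsequent work has extended the
\pspace{} bound to richer languages, notably Presburger modal logic
\cite{DL10}, coalgebraic logics \cite{SP09}, and description logics with set and
cardinality constraints \cite{Baa17}. We know of no linear or quasi-linear
space bound for any of these logics with binary coding.

In this work we show that graded modalities cost only a constant factor:
\grkr{} is decidable in deterministic space $\Oh(n)$, and hence simultaneously in
time $2^{\Oh(n)}$. Our algorithm never searches for the successors of a world.
It counts the ways of choosing them, modulo small primes, and tests whether the
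result is zero. The counting technique comes from low-space algorithms for
Subset Sum \cite{Kan10,LN10}.

We then ask how far the linear bound reaches. It survives safe Boolean
combinations of relations and weighted sums with positive coefficients. If $m$
of the constraints in a formula use negative coefficients or congruences, we
need space $\Oh(n+m\log m)$, which gives $\Oh(n\log n)$ for Presburger modal
logic. This rests on a new space bound for membership in integer cones, which
also answers the feasibility case of a question of Rohwedder and W\k{e}grzycki
\cite{RW24}. Inverse relations behave differently. We decide \grkrri{} in space
$\Oh(n^2)$ and show that it is hard for non-deterministic linear space under
reductions of linear length. Space $o(n^2)$ for this logic would thus improve
Savitch's Theorem, and linear space would settle the question whether
deterministic and non-deterministic linear bounded automata are equivalent.

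\section{Preliminaries}

We use the syntax with ``at least'' operators from \cite{Tob01a}.

\begin{definition}[Syntax and Semantics of \grkr]
Formulae are built from proposition letters by $\neg$, $\wedge$, $\vee$, and the
operators $\dia{R}_{\ge c}$, where $R$ is a relation name and $c\in\N$. A
\emph{Kripke structure} $\M$ consists of a non-empty set of worlds, a binary
relation $R^\M$ for each relation name, and a set of worlds for each letter.
Letters and Boolean connectives are interpreted as usual, and
\[
\M,x\models\dia{R}_{\ge c}\psi \quad\text{iff}\quad
|\{y \mid (x,y)\in R^\M \text{ and } \M,y\models\psi\}|\ge c .
\]
A formula is \emph{satisfiable} iff it holds at some world of some structure.
\end{definition}

We abbreviate $\neg\dia{R}_{\ge c+1}\psi$ by $\dia{R}_{\le c}\psi$,
$\dia{R}_{\ge1}\psi$ by $\dia{R}\psi$, and $\neg\dia{R}\neg\psi$ by $[R]\psi$.

The \emph{size} $n$ of a formula is its number of symbols. A letter or a relation
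name is one symbol, and a number contributes its binary digits. Space is measured
in bits on a Turing machine with a read-only input tape. We assume that the
length of the input is polynomial in $n$; otherwise its logarithm has to be added
to our bounds. Since $n$ is at most the length of the input, all upper bounds
also hold in terms of that length. Oracle queries are written on the work tape.
Logarithms are binary, and $0\log 0=0$.

Fix a formula $\phi$. The \emph{level} of an occurrence of a symbol or subformula
is the number of modal operators that have it inside their argument. Let $d$ be
the largest level and $n_i$ the number of symbols of level $i$, so that
\begin{equation}\label{eq:levels}
n_0+\dots+n_d=n .
\end{equation}
An occurrence of a subformula is \emph{basic} if it is a letter or starts with a
modal operator. Every subformula occurrence of level $i$ is a Boolean combination
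of basic occurrences of level $i$. All basic occurrences of level $d$ are letters.

For $G\subseteq\Z^k$, the \emph{integer cone} $G^*$ is the set of finite sums of
elements of $G$; repetitions and the empty sum are allowed. Vectors are compared
componentwise, and $\unit_j$ is the $j$-th unit vector. We write
$|u|=\sum_j u_j$ for $u\in\N^k$, and $\|b\|=1+\sum_j\log(|b_j|+2)$ for
$b\in\Z^k$. Up to a constant factor, $\|b\|$ is the number of bits in $b$.

\section{Reasoning for \grkr}

\subsection{Counters and witnesses}

There are two established ways to avoid storing all successors of a world. The
algorithm of \cite{Tob01a} guesses them one after the other and keeps only
counters. Careful bookkeeping can lower its exponent, but the sequence of guesses
may be exponentially long, and Savitch's simulation squares the space.

Alternatively, one can describe the successors by an integer program and use the
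fact that such programs have solutions of small support \cite{ES06}; see, for
example, \cite{Baa17,KPS22}. Such a solution can be found by exhaustive search.
However, it may list linearly many kinds of successors, each described by linearly
many bits, so storing it takes quadratic space. We keep the integer program but
will not store a solution.

\subsection{Types and integer cones}

\begin{definition}[Type]
An \emph{$i$-type} is an assignment $\tau$ of truth values to the basic
occurrences of level $i$ in $\phi$ that gives the same value to all occurrences
of the same letter. We write $\tau\models\psi$ if the occurrence $\psi$ of level
$i$ evaluates to true under $\tau$. The actual truth values at a world $x$ of a
structure form an $i$-type $\tp_i(x)$. Types of this form are \emph{realisable}.
\end{definition}

An $i$-type takes at most $n_i$ bits, and $\phi$ is satisfiable iff
$\tau\models\phi$ for some realisable $0$-type $\tau$. Every $d$-type is
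realisable. For $i<d$, let $\alpha_j=\dia{R_j}_{\ge c_j}\psi_j$, $1\le j\le k$,
be the modal occurrences of level $i$. A successor reached by $R$ and having the
$(i+1)$-type $\tau'$ contributes the vector $w(R,\tau')\in\{0,1\}^k$, where
\[
w(R,\tau')_j=1\quad\text{iff}\quad R=R_j \text{ and } \tau'\models\psi_j .
\]
Given an $i$-type $\tau$, call $j$ \emph{true} or \emph{false} according to the
value $\tau(\alpha_j)$. Define $b(\tau)\in\Z^k$ by $b(\tau)_j=c_j$ for true $j$
and $b(\tau)_j=c_j-1$ for false $j$. Say that $v\in\N^k$ is a \emph{trimming} of
$w$ if $v\le w$ and $v_j=w_j$ for all false $j$. Let $G(\tau)$ consist of
\begin{itemize}
\item the vectors $\unit_j$ for false $j$, and
\item the trimmings of all $w(R,\tau')$ with $R\in\{R_1,\dots,R_k\}$ and $\tau'$
realisable.
\end{itemize}

\begin{lemma}\label{lem:type}
For $i<d$, an $i$-type $\tau$ is realisable iff $b(\tau)\in G(\tau)^*$.
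\end{lemma}

\begin{proof}
Let $\tau=\tp_i(x)$ in $\M$. For each true $j$, select $c_j$ pairs $(R_j,y)$ with
$(x,y)\in R_j^\M$ and $\M,y\models\psi_j$. Let $z$ be the sum of
$w(R,\tp_{i+1}(y))$ over the set of all selected pairs $(R,y)$. Then $z_j\ge c_j$
for true $j$ and $z_j\le c_j-1$ for false $j$. Trimming the summands and adding
unit vectors turns $z$ into $b(\tau)$.

Conversely, write $b(\tau)$ as a sum of elements of $G(\tau)$. For each summand
that trims some $w(R,\tau')$, take a fresh copy of a structure with a world of
type $\tau'$, and make this world an $R$-successor of a new world $x$. Interpret
the letters at $x$ according to $\tau$. Truth at the old worlds does not change.
The number of $R_j$-successors of $x$ that satisfy $\psi_j$ is at least $c_j$ for
true $j$ and at most $c_j-1$ for false $j$. Hence $\tp_i(x)=\tau$.
\end{proof}

\section{A linear space solution}

This section is devoted to the following theorem.

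\begin{theorem}\label{thm:main}
Satisfiability for \grkr{} with binary coding of numbers is decidable in
deterministic space $\Oh(n)$, and hence in time $2^{\Oh(n)}$.
\end{theorem}

\subsection{Testing membership in an integer cone}

The set $G(\tau)$ may be exponentially large, so we access it only through
membership queries. In the next lemma we first aggregate all coordinates into a
single number. Aggregation is a classical device \cite{Bra71}; we use a different
radix for each coordinate, so that each one pays only for its own digits, and a
checksum to exclude carries. We then apply Kane's coefficient test \cite{Kan10},
whose short proof we include.

\begin{lemma}\label{lem:cone}
Given $b\in\N^k$ and an oracle for $G\subseteq\N^k$, one can decide whether
$b\in G^*$ in deterministic space $\Oh(\|b\|)$, querying only vectors $v\le b$.
\end{lemma}

\begin{proof}
Assume $h:=|b|\ge1$, as otherwise the answer is yes. For $u\in\N^k$, put
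\begin{gather*}
B_j=\prod_{l<j}(b_l+2),\qquad B=B_{k+1},\qquad M=(h+1)B,\\
g(u)=\sum_{j=1}^k u_jB_j,\qquad f(u)=g(u)+M|u| .
\end{gather*}
The map $f$ is additive. We have $h<B$, $g(b)<B$, and $t:=f(b)<M(h+1)\le B^3$.

We claim that $f(u)=t$ implies $u=b$. From $M|u|\le t<M(h+1)$ we get $|u|\le h$,
so $g(u)\le hB<M$. Comparing quotients and remainders modulo $M$ gives $|u|=h$
and $g(u)=g(b)$. Suppose that $u_j\ge b_j+2$ for some $j$. Then $j<k$, because
$g(u)<B$, and we can perform a carry: subtract $b_j+2$ from $u_j$ and add $1$ to
$u_{j+1}$. This preserves $g(u)$ and strictly decreases $|u|$. Repeated carrying
ends with the mixed radix representation of $g(b)$, which is unique and hence
equal to $b$. Since $|u|=|b|$, no carry took place. This proves the claim.

Let $C$ be the coefficient of $X^t$ in
\[
P(X)=\Bigl(1+\sum_{v\in G,\ 0\ne v\le b}X^{f(v)}\Bigr)^{h}.
\]
A representation of $b$ has at most $h$ non-zero summands, all of them at most
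$b$. By the claim, $b\in G^*$ iff $C\neq0$. Moreover, $\deg P\le ht<B^4$ and
$0\le C\le P(1)\le B^h$.

Let $p>B^4+1$ be a prime. Modulo $p$, the sum $\sum_{a=1}^{p-1}a^r$ is $-1$ if
$p-1$ divides $r$, and $0$ otherwise. For $0\le l\le\deg P$, the number $p-1-t+l$
is divisible by $p-1$ only if $l=t$. Therefore
\begin{equation}\label{eq:coeff}
\sum_{a=1}^{p-1}a^{p-1-t}P(a)\equiv -C \pmod p .
\end{equation}
If $C\ne0$, it has at most $h\log B\le B^2$ prime divisors. So $C\ne0$ iff the sum
in \eqref{eq:coeff} is non-zero modulo one of the first $B^2+1$ primes above
$B^4+1$. By Chebyshev's bounds, these primes are at most $B^{\Oh(1)}$.

The algorithm loops over these primes $p$, over $a$, and over the vectors
$v\le b$. It finds the primes by trial division and evaluates \eqref{eq:coeff}
modulo $p$. It stores $b$, $v$, and a constant number of integers bounded by
$B^{\Oh(1)}$. This takes $\Oh(\log B)=\Oh(\|b\|)$ bits.
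\end{proof}

\subsection{Correctness of the algorithm}

The algorithm is shown in Fig.~\ref{fig:alg}. It answers the queries of
Lemma~\ref{lem:cone} by recursion and recomputes an answer each time it is needed.

\begin{figure}[ht]
\begin{tabbing}
\hspace{2em}\=\hspace{2em}\=\hspace{2em}\=\kill
$\texttt{sat}(\phi)$:\\
\>accept iff $\texttt{real}(0,\tau)$ for some $0$-type $\tau\models\phi$.\\[1ex]
$\texttt{real}(i,\tau)$:\\
\>\texttt{if} $i=d$ \texttt{then return} true.\\
\>\texttt{if} $b(\tau)$ has a negative entry \texttt{then return} false.\\
\>run Lemma~\ref{lem:cone} on $b(\tau)$ with the oracle
$\texttt{member}(i,\tau,\cdot)$ and \texttt{return} its answer.\\[1ex]
$\texttt{member}(i,\tau,v)$:\\
\>\texttt{if} $v=\unit_j$ for a false $j$ \texttt{then return} true.\\
\>\texttt{for each} $j\le k$ \texttt{and each} $(i+1)$-type $\tau'$ \texttt{do}\\
\>\>\texttt{if} $v$ is a trimming of $w(R_j,\tau')$ \texttt{and}
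$\texttt{real}(i+1,\tau')$ \texttt{then return} true.\\
\>\texttt{return} false.
\end{tabbing}
\caption{A deterministic linear space decision procedure for \grkr.}
\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:correct}
The call $\texttt{real}(i,\tau)$ terminates, and it returns true iff $\tau$ is
realisable.
\end{lemma}

\begin{proof}
We use downward induction on $i$. The case $i=d$ is clear. For $i<d$, the
induction hypothesis shows that $\texttt{member}(i,\tau,\cdot)$ decides
$G(\tau)$. Since $G(\tau)\subseteq\N^k$, Lemmas~\ref{lem:type} and~\ref{lem:cone}
give the result.
\end{proof}

\subsection{Complexity of the algorithm}

As in Hemaspaandra's bound for \kr{} \cite{Hem00}, the point is to make each step
of the recursion pay only for its own part of the formula. In particular, the
stack must not hold a pointer into the input for every level.

\begin{lemma}\label{lem:space}
The algorithm can be implemented in space $\Oh(n)$.
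\end{lemma}

\begin{proof}
We keep a stack with one frame for each active level. The frame of level $i<d$
contains $\tau$, $b(\tau)$, the configuration of the machine from
Lemma~\ref{lem:cone} including its current query, the index $j$, and $\tau'$.
Types are stored as bit strings, in the left-to-right order of the occurrences.
Since $\|b(\tau)\|=\Oh(n_i)$, the frame has $\Oh(n_i+n_{i+1})$ bits. The number
$i$ is not stored; it is recovered by counting frames. By \eqref{eq:levels}, the
whole stack has $\Oh(n)$ bits.

The remaining tasks are to locate the occurrences of a level, to compare names,
to test whether a bit string is a type, and to compute $b(\tau)$ and
$w(R_j,\tau')$. Each can be done in space $\Oh(n)$, and none makes a recursive
call. Hence all levels can share one scratch area for them.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:space} prove Theorem~\ref{thm:main}; the time
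bound follows by counting configurations. The Exponential Time Hypothesis implies
that satisfiability of propositional formulae of size $n$ cannot be decided in
time $2^{o(n)}$ \cite{IPZ01}, and hence not in space $o(n)$. Under this
hypothesis, both bounds of Theorem~\ref{thm:main} are therefore optimal in terms
of the size $n$.

\section{Extensions of the Language}

We now add arithmetic constraints in the style of Demri and Lugiez \cite{DL10}
(without their regularity constraints), safe Boolean combinations of relations
as in \cite{Tob01b}, and inverse relations.

\begin{definition}[Syntax and Semantics of \pml{} and \pmli]
A \emph{relation} is a relation name $R$ or its inverse $R^{-1}$, which denotes
the converse of $R^\M$. We identify $(R^{-1})^{-1}$ with $R$. A Boolean
combination $\omega$ of relations is \emph{safe} if it is false when all its
relations are false. Formulae of \pmli{} are built from letters by Boolean
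connectives and the \emph{constraints}
\[
\sum_{j=1}^r a_j\,\sharp(\omega_j,\psi_j)\ \ge\ c
\qquad\text{and}\qquad
\sum_{j=1}^r a_j\,\sharp(\omega_j,\psi_j)\ \equiv\ c \pmod q .
\]
Here $r\ge1$, the $\omega_j$ are safe, the $\psi_j$ are formulae, the $a_j\ne0$
and $c$ are integers, and $q\ge1$. All numbers are in binary. At a world $x$, the
term $\sharp(\omega,\psi)$ denotes the number of worlds $y$ such that $(x,y)$
satisfies $\omega$ and $\M,y\models\psi$. The logic \pml{} is the fragment
without inverses.

A constraint is \emph{positive} if it is an inequality with all $a_j>0$, and
\emph{signed} otherwise. As models of $\phi$ we admit the structures in which the
terms of its signed constraints are finite at every world. A positive constraint
with an infinite term is true.
\end{definition}

The models we construct will be finite, so restricting to finite or finitely
branching structures changes nothing. The logic \grkrri{} of \cite{Tob01a} is the
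fragment whose constraints have the form $\sharp(\omega,\psi)\ge c$, written
$\dia{\omega}_{\ge c}\psi$, where $\omega$ is an intersection of relations. All
its constraints are positive. Levels and basic occurrences are defined as before,
with constraints as modal operators and the $\psi_j$ as their arguments.

\subsection{Integer cones with negative entries}

Lemma~\ref{lem:cone} relies on the fact that partial sums stay below the target.
With negative entries this fails, and $m$ equations can force multiplicities
whose total length is quadratic in $m$. So we can store neither the vectors used
in a representation nor their multiplicities. We will store short descriptions
from which both can be recomputed.

Three ideas in the proof come from earlier work. The support bound in Step~2 is
the pigeonhole argument of Eisenbrand and Shmonin \cite{ES06}. Naming a support by
its sum, as in Step~3, is used by Rohwedder and W\k{e}grzycki \cite{RW24}, who
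credit Deng, Mao, and Zhong for the underlying observation. Step~4 is in the
spirit of Gomory's product bound for non-basic variables \cite{Gom69}; see also
\cite{BJK21}.

\begin{lemma}\label{lem:signed}
Let $k,m\ge0$, $b\in\N^k\times\Z^m$, and $\Delta_1,\dots,\Delta_m\ge1$ be given.
For $s\in\N$, put
\begin{gather*}
Q_s=\{u\in\Z^{k+m}\mid 0\le u_i\le b_i \text{ for } i\le k,\ \
|u_{k+i}|\le s\Delta_i \text{ for } i\le m\},\\
\lambda=1+\Bigl\lceil\sum_{i\le k}\log(b_i+2)+\sum_{i\le m}\log(2m\Delta_i+1)\Bigr\rceil .
\end{gather*}
Given an oracle for $G\subseteq Q_1$, one can decide whether $b\in G^*$ in
deterministic space $\Oh(\lambda+\log^2\|b\|)$.
\end{lemma}

\begin{proof}
Note that $k+m\le\lambda$. For $m\ge1$ we have
$2s\Delta_i+1\le(2m\Delta_i+1)(1+s/m)$ and
$(1+s/m)^m\le4^m(1+s/(4m))^m\le2^{2m+s/2}$. Hence, for every $m\ge0$,
\begin{equation}\label{eq:box}
|Q_s|\le2^{3\lambda+s/2}.
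\end{equation}
In particular, for $s=\Oh(\lambda)$ an element of $Q_s$ takes $\Oh(\lambda)$ bits.

\smallskip\noindent\emph{Step 1: canonical representations.}
Order $G$ lexicographically. For $x\in\N^G$, let $\Sigma x=\sum_{v\in G}x_v v$.
Write $x\prec y$ if $|x|<|y|$, or if $|x|=|y|$ and $x_v>y_v$ at the first $v$
where $x$ and $y$ differ. This is a well-order of $\N^G$ that is invariant under
translation. Call $x$ \emph{canonical} if it is the least element of $\N^G$ with
sum $\Sigma x$.

If $x$ is canonical and $0\le y\le x$, then $y$ is canonical. Indeed, $y'\prec y$
and $\Sigma y'=\Sigma y$ would give $x-y+y'\prec x$ with the same sum as $x$. It
follows that
\begin{equation}\label{eq:distinct}
\text{the sums $\Sigma y$, for $y\in\N^G$ with $y\le x$, are pairwise distinct.}
\end{equation}
In Steps~2--4 we assume that $b\in G^*$. Let $x$ be canonical with $\Sigma x=b$,
let $w_1<\dots<w_s$ be its support, and write $x_j$ for the multiplicity of $w_j$.

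\smallskip\noindent\emph{Step 2: the support is small.}
The $2^s$ subset sums of the support are distinct and lie in $Q_s$. By
\eqref{eq:box}, $s\le6\lambda$.

\smallskip\noindent\emph{Step 3: the support can be recomputed from its sum.}
For $l\le6\lambda$ and $u\in Q_l$, we can test in space $\Oh(\lambda)$ whether $u$
is a sum of exactly $l$ elements of $G$. To do so, put
$\delta=(0,\dots,0,\Delta_1,\dots,\Delta_m)$ and apply Lemma~\ref{lem:cone} to the
target $(u+l\delta,\,l)$ and the set $\{(v+\delta,1)\mid v\in G\}$. All these
vectors are non-negative, and the target has $\Oh(\lambda)$ bits. A vector outside
$Q_l$ whose first $k$ entries are at most those of $b$ is never such a sum.

Given $l\le6\lambda$ and a sum $u\in Q_l$ of exactly $l$ elements of $G$, the
\emph{greedy decomposition} of $(u,l)$ is defined as follows. If $l>0$, output the
least $v\in G$ such that $u-v$ is a sum of exactly $l-1$ elements of $G$, and
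continue with $(u-v,l-1)$. Only the current pair is kept, so any specified element
of the output can be computed in space $\Oh(\lambda)$.

If $y$ is canonical, the greedy decomposition of $(\Sigma y,|y|)$ lists $y$ in
increasing order. To see this, let $v$ be the least element of the support of $y$.
A representation $y'$ of $\Sigma y$ with $|y'|=|y|$ that used an element below $v$
would satisfy $y'\prec y$. So $v$ is output first. Removing one copy of $v$ from
$y$ leaves a canonical vector, and induction applies. The indicator vector of the
support of $x$ is canonical by Step~1. Hence $w_1,\dots,w_s$ is the greedy
decomposition of $(w_1+\dots+w_s,\,s)$.

\smallskip\noindent\emph{Step 4: outside an independent set, the multiplicities
are small.}
Let $\bar w_j\in\Z^m$ consist of the last $m$ entries of $w_j$. Among all
$I\subseteq\{1,\dots,s\}$ for which $(\bar w_j)_{j\in I}$ is linearly independent,
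choose one that maximises $D=\prod_{j\in I}(x_j+1)$.

We count the vectors $z=\sum_j y_j\bar w_j$ with integers $0\le y_j\le x_j$. For
such a $z$, let $\eta$ be a vertex of the non-empty polytope
\[
\Bigl\{\eta\in\mathbb{R}^s \Bigm| 0\le\eta_j\le x_j \text{ for all } j,\
\textstyle\sum_j\eta_j\bar w_j=z\Bigr\},
\]
and let $J=\{j\mid0<\eta_j<x_j\}$. As $\eta$ is a vertex, $(\bar w_j)_{j\in J}$ is
linearly independent, and so $|J|\le m$. The vector $\lfloor\eta\rfloor$ is
determined by stating for each $j$ whether $\eta_j=0$, $\eta_j=x_j$, or $j\in J$,
and by giving its entries on $J$. This leaves at most $3^sD$ possibilities. The
remainder $z-\sum_j\lfloor\eta_j\rfloor\bar w_j$ is an integer vector whose $i$-th
entry has absolute value at most $m\Delta_i$. So there are at most
$3^sD\prod_{i\le m}(2m\Delta_i+1)$ vectors $z$.

For $0\le y\le x$, the first $k$ entries of $\Sigma y$ take at most
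$\prod_{i\le k}(b_i+1)$ values. Now \eqref{eq:distinct} gives
$\prod_{j\le s}(x_j+1)\le2^\lambda3^sD$, and therefore
\begin{equation}\label{eq:product}
\prod_{j\notin I}(x_j+1)\le2^{13\lambda}.
\end{equation}

\smallskip\noindent\emph{Step 5: the algorithm.}
Enumerate all $s\le6\lambda$, all $u\in Q_s$ that are sums of exactly $s$ elements
of $G$, all $I\subseteq\{1,\dots,s\}$, and all lists $(x_j)_{j\notin I}$ of natural
numbers satisfying \eqref{eq:product}. These data take $\Oh(\lambda)$ bits. Let
$w_1,\dots,w_s$ be the greedy decomposition of $(u,s)$. Accept if
$(w_j)_{j\in I}$ is linearly independent and the system
\begin{equation}\label{eq:system}
\sum_{j\in I}y_jw_j=b-\sum_{j\notin I}x_jw_j
\end{equation}
has a solution in $\N^I$. If the algorithm accepts, then $b\in G^*$. The converse
follows from Steps~2--4.

It remains to carry out the last test. Write \eqref{eq:system} as $Wy=r$. The
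columns of $W$ are independent iff $\det(W^TW)\ne0$. In that case, Cramer's rule
for $W^TWy=W^Tr$ gives the only candidate solution, and we check that it is
integral, non-negative, and satisfies $Wy=r$. Integer determinants, matrix
products, and integer division are in logspace-uniform $\mathrm{NC}^2$
\cite{Coo85}, and hence computable in space $\Oh(\log^2L)$ on inputs of length $L$
\cite{Bor77}. Here $L$ is polynomial in $\lambda+\|b\|$. We store neither $W$ nor
the intermediate results, but recompute each bit when it is requested, using
Step~3 for the bits of $W$. The total space is
$\Oh(\lambda+\log^2L)=\Oh(\lambda+\log^2\|b\|)$.
\end{proof}

Rohwedder and W\k{e}grzycki \cite{RW24} solve integer programs with $m$ equations
in polynomial space and time $(m\Delta)^{\Oh(m(\log m+\log\log\Delta))}$, up to a
polynomial factor. They ask whether the factor $\log m+\log\log\Delta$ in the
exponent can be avoided. For feasibility it can; we make no claim about
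optimisation.

\begin{corollary}
Let $A$ be an integer matrix with $m$ rows and entries of absolute value at most
$\Delta\ge2$. Whether $Ax=b$ has a solution in natural numbers can be decided in
polynomial space and in time $(m\Delta)^{\Oh(m)}$ times a polynomial in the input
length.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:signed} with $k=0$ to the set of columns of $A$, but solve
\eqref{eq:system} by Gaussian elimination. There are $2^{\Oh(\lambda)}$ cases, each
greedy decomposition takes $2^{\Oh(\lambda)}$ steps and queries, and
$2^\lambda=(m\Delta)^{\Oh(m)}$.
\end{proof}

\subsection{Reasoning for \pml{} and \pmli}

We treat the two logics together and call them the \emph{one-way} and the
\emph{two-way} case. With inverses, a world at depth $i$ of a tree model can be
inspected again from below, so its type must cover more of the formula.

Let $X_i$ be the set of basic occurrences of level exactly $i$ in the one-way case,
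and of level at least $i$ in the two-way case. Let $A_i$ be the set of constraints
in $X_i$. An $i$-type is now a truth assignment on $X_i$ that agrees on equal
letters, and $\tp_i(x)$ is redefined accordingly. Let $\mathcal{R}_i$ be the set of
relation names of level $i$ in the one-way case. In the two-way case, let it be the
set of all relation names of $\phi$ and their inverses.

For $\rho\subseteq\mathcal{R}_i$ and an assignment $\pi$ defined at least on
$X_{i+1}$, define $w_i(\rho,\pi)\in\Z^{A_i}$ as follows. If $\alpha\in A_i$ has the
left-hand side $\sum_ja_j\,\sharp(\omega_j,\psi_j)$, then
\[
w_i(\rho,\pi)_\alpha=\sum_{j:\ \rho\models\omega_j,\ \pi\models\psi_j}a_j ,
\]
where $\rho\models\omega$ means that $\omega$ holds when exactly the relations in
$\rho$ are true. Put $\Delta_\alpha=\sum_j|a_j|$, increased by $q$ if $\alpha$ is a
congruence modulo $q$. A vector $z\in\Z^{A_i}$ \emph{matches} an $i$-type $\tau$ if,
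for each $\alpha\in A_i$, the value $z_\alpha$ satisfies the inequality or
congruence of $\alpha$ iff $\tau(\alpha)$ is true.

\begin{definition}[Good State]
A \emph{state} of depth $i$ is a pair $(\tau,o)$, where $\tau$ is an $i$-type and
$o\in\Z^{A_i}$ satisfies $|o_\alpha|\le\Delta_\alpha$ for all $\alpha$. For $i<d$, a
\emph{link} is a pair $(\rho,\tau')$, where $\rho\subseteq\mathcal{R}_i$ and $\tau'$
is an $(i+1)$-type. It \emph{leads} from $(\tau,o)$ to the state $(\tau',o')$, where
$o'=0$ in the one-way case and $o'=w_{i+1}(\rho^{-1},\tau)$ in the two-way case.

Every state of depth $d$ is \emph{good}. A state $(\tau,o)$ of depth $i<d$ is
\emph{good} if there is a finite list of links $(\rho_l,\tau_l)$, all leading from it
to good states, such that $o+\sum_l w_i(\rho_l,\tau_l)$ matches $\tau$.
\end{definition}

The vector $o$ records the contribution of the parent. It plays the role of the
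initial counter values in Tobies' algorithm for \grkrri{} \cite{Tob01a}.

\subsection{Correctness of the algorithm}

The algorithm accepts iff $(\tau,0)$ is good for some $0$-type $\tau\models\phi$.

\begin{lemma}[Soundness]\label{lem:sound}
If $\tau\models\phi$ and the state $(\tau,0)$ of depth $0$ is good, then $\phi$ has
a finite model.
\end{lemma}

\begin{proof}
Build a finite tree whose nodes $x$ carry good states $(\tau_x,o_x)$, starting with
$(\tau,0)$ at the root. A node of depth $i<d$ gets one child for each entry of a list
that witnesses its goodness. If the child $y$ of $x$ comes from the link
$(\rho,\tau')$, it carries the state to which the link leads, and exactly the
relations in $\rho$ hold of $(x,y)$. There are no other edges. A letter is true at
$x$ iff $\tau_x$ makes an occurrence of it true.

We show that, for $x$ of depth $i$ and $\beta\in X_i$, the truth value of $\beta$ at
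$x$ is $\tau_x(\beta)$. We use downward induction on the level of $\beta$. Letters
are clear, so let $\beta$ be a constraint. Its arguments are Boolean combinations of
basic occurrences of the next level. These belong to $X_{i+1}$ and, in the two-way
case with $i>0$, also to $X_{i-1}$. By induction, a child that comes from the link
$(\rho,\tau')$ contributes $w_i(\rho,\tau')_\beta$ to the left-hand side of $\beta$.
In the two-way case the parent, if there is one, contributes $(o_x)_\beta$. In the
one-way case it contributes $0=(o_x)_\beta$ by safety. Again by safety, no other
world contributes. The total matches $\tau_x$, which completes the induction. Thus
$\phi$ holds at the root.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $\M,x_0\models\phi$, then $(\tp_0(x_0),0)$ is good.
\end{lemma}

\begin{proof}
Let $\rho_i(x,y)$ be the set of relations in $\mathcal{R}_i$ that hold of $(x,y)$, and
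put $w_i(x,y)=w_i(\rho_i(x,y),\tp_{i+1}(y))$. We show by downward induction on $i$
that, for all worlds $x$ and $x'$, the state $(\tp_i(x),0)$ is good and, in the
two-way case, so is $(\tp_i(x),w_i(x,x'))$.

For $i=d$ there is nothing to show. For $i<d$, choose a finite set $Y$ of worlds that
contains $x'$, all worlds counted at $x$ by signed constraints of $A_i$, and enough
worlds to witness each positive constraint of $A_i$ that is true at $x$. Omitting
worlds cannot make a false positive constraint true, so $\sum_{y\in Y}w_i(x,y)$
matches $\tp_i(x)$. Use the links $(\rho_i(x,y),\tp_{i+1}(y))$, with $y\in Y$ for the
first state and $y\in Y\setminus\{x'\}$ for the second. Such a link leads to
$(\tp_{i+1}(y),0)$ in the one-way case and to $(\tp_{i+1}(y),w_{i+1}(y,x))$ in the
two-way case. These states are good by induction.
\end{proof}

\subsection{Complexity of the algorithm}

Let $m_i$ be the number of signed constraints in $A_i$. Put $N_i=n_i$ in the one-way
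case and $N_i=n$ in the two-way case. A state of depth $i$ takes $\Oh(N_i)$ bits.

\begin{lemma}\label{lem:step}
For $i<d$, goodness of a state of depth $i$ can be decided in space
$\Oh(N_i+N_{i+1}+m_i\log m_i)$, given an oracle for goodness at depth $i+1$ and a
scratch area of $\Oh(n)$ bits that is not in use during oracle calls.
\end{lemma}

\begin{proof}
Let $(\tau,o)$ be the state, and call a constraint true or false according to $\tau$.
For each congruence $\alpha$, choose a residue $r_\alpha\in\{0,\dots,q-1\}$ that is
congruent to $c$ iff $\alpha$ is true. We try all such choices. The following table
defines a target $b\in\Z^{A_i}$ and a set of \emph{slack vectors}; $c$ and $q$ are the
constants of $\alpha$.
\[
\begin{array}{l|l|l}
\alpha & b_\alpha & \text{slack vectors}\\ \hline
\text{true positive constraint} & \max(0,\,c-o_\alpha) & \text{none}\\
\text{true signed inequality} & c-o_\alpha & -\unit_\alpha\\
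\text{false inequality} & c-1-o_\alpha & \unit_\alpha\\
\text{congruence} & r_\alpha-o_\alpha & q\unit_\alpha,\ -q\unit_\alpha
\end{array}
\]
Let $G$ consist of the slack vectors and of all vectors obtained from some
$w_i(\rho,\tau')$, where $(\rho,\tau')$ leads to a good state, by lowering entries at
true positive constraints to arbitrary non-negative integers. Lowering nothing is
allowed. Checking the four rows of the table shows that $(\tau,o)$ is good iff
$b\in G^*$ for some choice of the residues.

All vectors of $G$ are non-negative at positive constraints. So we reject the choice
if $b_\alpha<0$ for a positive $\alpha$, and otherwise discard the $v\in G$ that exceed
$b$ at a positive constraint. At a signed constraint $\alpha$, the entries are bounded
in absolute value by $\Delta_\alpha$. Hence Lemma~\ref{lem:signed} applies, with the
positive constraints as the first $k$ coordinates.

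Since $\log(\Delta_\alpha+1)$ is at most the total length of the numbers in $\alpha$
outside its arguments, we have $\|b\|=\Oh(N_i)$ and $\lambda=\Oh(N_i+m_i\log m_i)$. A
query to $G$ is answered by enumerating the links and asking the oracle about the
states to which they lead. A link, its vector $w_i(\rho,\tau')$, and that state take
$\Oh(N_i+N_{i+1})$ bits. All inspection of $\phi$ is done in the scratch area.
\end{proof}

We stack these procedures as in Lemma~\ref{lem:space}. Let $m$ be the number of
occurrences of signed constraints in $\phi$. In the one-way case $\sum_iN_i=n$ and
$\sum_im_i=m$. In the two-way case $N_i=n$ and $m_i\le m$. Together with
Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this yields:

\begin{theorem}\label{thm:ext}
For formulae of size $n$ and modal depth $d$ with $m$ occurrences of signed
constraints, satisfiability is decidable in deterministic space
\begin{enumerate}
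\item $\Oh(n+m\log m)$ for \pml, and
\item $\Oh((d+1)(n+m\log m))$ for \pmli.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ext}
With binary coding of numbers, satisfiability is decidable in deterministic space
$\Oh(n)$ for \grkr{} with safe Boolean combinations of relation names, in space
$\Oh(n\log n)$ for \pml, and in space $\Oh(n^2)$ for \grkrri.
\end{corollary}

\subsection{A lower bound for inverse relations}

The factor $d$ in Theorem~\ref{thm:ext} arises because inverses let one part of a
formula act on many levels of a model. We now use this to express the whole recursion
in the proof of Savitch's Theorem by a formula of linear length.

\begin{lemma}\label{lem:hard}
For each $L\in\nspace(n)$ there is a logspace computable map $w\mapsto\phi_w$ into
\grkrri{} such that $\phi_w$ has $\Oh(|w|)$ bits and is satisfiable iff $w\in L$.
\end{lemma}

\begin{proof}
Let $L$ be accepted by a linear bounded automaton that erases its tape and returns its
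head before accepting. We may assume that $w$ is non-empty. Configurations are words of
length $\ell=|w|+2$ over a fixed alphabet $\Gamma$, with end markers and with the state
attached to the scanned cell. There is one initial configuration $s_1\cdots s_\ell$ and
one accepting configuration $t_1\cdots t_\ell$. As in the Cook--Levin construction,
there is a fixed set $H\subseteq(\Gamma\times\Gamma)^3$ of \emph{legal windows} with the
following property. If $C$ is a configuration and $C'\in\Gamma^\ell$, then $C'$ equals
$C$ or follows from it in one step iff any three consecutive columns of the pair
$(C,C')$ form a window in $H$. Choose an even $h=\Oh(\ell)$, $h\ge2$, with
$2^h\ge|\Gamma|^\ell$.

The intended model is a binary tree of height $h$. A path of $\ell$ further worlds,
called a \emph{row}, hangs from each node. The row stores three words on the tracks
$0,1,2$: the start, the middle, and the end of a segment of a computation. Rows at odd
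depth store their words backwards. In this way, corresponding cells of a parent and a
child are always at distance $\ell+2$, and one formula can copy all of them.

We use the relation names $U$, $S$, $N$, and $F_{e,c}$ for $e,c\in\{0,1\}$. The letters
are $\mathit{node}_0$, $\mathit{node}_1$, $\mathit{last}$, and $p^r_\gamma$ for
$r\in\{0,1,2\}$ and $\gamma\in\Gamma$. At a node whose depth has parity $e$, the edge to
child $c$ and the edges of the row will satisfy, respectively,
\begin{align*}
\sigma_{e,c}&=S\cap U\cap U^{-1}\cap F_{e,c},\\
\nu_e&=N\cap U\cap U^{-1}\cap F_{e,0}^{-1}\cap F_{e,1}^{-1}\cap F_{1-e,0}\cap F_{1-e,1}.
\end{align*}
With $e=j\bmod2$, define
\begin{align*}
T_j&=\mathit{node}_e\wedge\dia{\sigma_{e,0}}\top\wedge\dia{\sigma_{e,1}}\top\wedge[S]T_{j+1}
\quad(0\le j<h), & T_h&=\mathit{node}_0\wedge[N]\mathit{last},\\
E_j&=[N](p^0_{s_j}\wedge p^2_{t_j}\wedge E_{j+1})\quad(1\le j\le\ell), & E_{\ell+1}&=\top .
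\end{align*}
For $\kappa=(\gamma,\gamma')$, write $p_\kappa$ for $p^0_\gamma\wedge p^2_{\gamma'}$.
Exponents on modal operators denote repetition. Let $\Psi$ be the conjunction of the
following formulae:
\begin{enumerate}
\item for each $r$, a formula stating that exactly one $p^r_\gamma$ holds;
\item $\mathit{node}_e\to\dia{\nu_e}^\ell\top$, for $e\in\{0,1\}$;
\item $p^{c+r}_\gamma\to[F_{e,c}]^{\ell+2}p^{2r}_\gamma$, for $e,c,r\in\{0,1\}$ and
$\gamma\in\Gamma$;
\item $\mathit{last}\to[N]\mathit{last}$;
\item $\neg\bigl(\mathit{last}\wedge p_{\kappa_1}\wedge
\dia{N}(p_{\kappa_2}\wedge\dia{N}p_{\kappa_3})\bigr)$, for
$(\kappa_1,\kappa_2,\kappa_3)\notin H$.
\end{enumerate}
Finally, put
\[
\phi_w=T_0\wedge E_1\wedge[U]^{h+\ell}\Psi\wedge[U]^{h+\ell+1}\Psi .
\]
This formula has $\Oh(\ell)$ symbols from a fixed finite vocabulary, and it can be
written down in logarithmic space.

\smallskip\noindent\emph{Suppose that $\phi_w$ holds at $x_\varepsilon$.}
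By $T_0$, the world $x_\varepsilon$ has a neighbour along $U\cap U^{-1}$. So any $U$-walk
from $x_\varepsilon$ can be lengthened by two steps without changing its endpoint. Hence
$\Psi$ holds at all worlds within $h+\ell$ $U$-steps of $x_\varepsilon$.

Using the $T_j$, select worlds $x_a\models T_{|a|}$ for all binary strings $a$ of length
at most $h$, such that $(x_a,x_{ac})$ satisfies $\sigma_{e,c}$, where $e=|a|\bmod2$. Using
(2), select a $\nu_e$-walk $x_a,x_{a,1},\dots,x_{a,\ell}$. The selected worlds need not be
distinct. They all satisfy $\Psi$. By (1), the three tracks of the row of $a$ spell words
$C_a^0,C_a^1,C_a^2\in\Gamma^\ell$, which we read backwards if $|a|$ is odd.

For $|a|<h$, there is an $F_{e,c}$-walk of length $\ell+2$ from $x_{a,j}$ through $x_a$ and
$x_{ac}$ to $x_{ac,\ell+1-j}$. So (3) gives
\[
C^0_{ac}=C^c_a\qquad\text{and}\qquad C^2_{ac}=C^{c+1}_a .
\]
By $E_1$, the words $C^0_\varepsilon$ and $C^2_\varepsilon$ are the initial and the accepting
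configuration. Consequently, the pairs $(C^0_a,C^2_a)$ with $|a|=h$, taken in lexicographic
order, form a chain from the former to the latter. By (4) and (5), all their windows are
legal. Induction along the chain shows that it is a computation, possibly with repeated
configurations. Thus $w\in L$.

\smallskip\noindent\emph{Suppose that $w\in L$.}
Pad an accepting computation with repetitions to exactly $2^h$ steps. Take the tree with rows
described above, with distinct worlds and only the edges required by $\sigma_{e,c}$ and $\nu_e$.
Assign the whole computation to the root, and the two halves of each segment to the two
children. Fill the rows accordingly. The tracks at tree nodes and track~$1$ in the rows of
leaves are filled arbitrarily, subject to (1). Let $\mathit{node}_e$ hold exactly at the tree
nodes of parity $e$, and $\mathit{last}$ exactly in the rows of leaves.

The relation $F_{e,c}$ runs towards the node in rows of parity $e$, from such a node to its
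child $c$, and away from the node in rows of parity $1-e$. Its only walks of length $\ell+2$ are
therefore those from $x_{a,j}$ to $x_{ac,\ell+1-j}$ with $|a|\equiv e\pmod 2$ and
$1\le j\le\ell$. So (3) holds everywhere. The other conjuncts of $\Psi$ hold everywhere by
construction, and the root satisfies $T_0\wedge E_1$. Hence it satisfies $\phi_w$.
\end{proof}

\begin{theorem}
Satisfiability for \grkrri{} is decidable in deterministic space $\Oh(n^2)$ and not in
deterministic space $o(n)$. If it is decidable in deterministic space $o(n^2)$, then so is every
language in $\nspace(n)$. If it is decidable in deterministic space $\Oh(n)$, then
$\nspace(n)=\dspace(n)$.
\end{theorem}

\begin{proof}
The upper bound is part of Corollary~\ref{cor:ext}. By Lemma~\ref{lem:hard}, a deterministic space
bound $f(n)$, which we may take to be non-decreasing, gives the bound $\Oh(f(cn)+\log n)$ for each
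language in $\nspace(n)$, with $c$ depending on the language. This proves the two implications. It
also excludes $f(n)=o(n)$, by the space hierarchy theorem.
\end{proof}

\section{Conclusion}

Graded modal logic with binary numbers can be decided in deterministic linear space, just like
\kr. The bound persists under safe Boolean combinations of relations and positive weights, and it
is optimal under the Exponential Time Hypothesis. With inverse relations and intersection,
quadratic space suffices and cannot be improved without improving Savitch's Theorem. Our algorithms
recompute heavily; they are meant to determine the memory requirements of these logics and are not
proposed for implementation.

For Presburger modal logic we fall short of linear space by the term $m\log m$, and we do not know
whether it is necessary. It cannot be removed from Lemma~\ref{lem:signed} under the Exponential Time
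Hypothesis, which excludes time $2^{o(m\log m)}$ for integer programs with $m$ equations and all
entries in $\{-1,0,1\}$ \cite{KPW20}. A linear bound would therefore have to exploit the way in which
the formula describes the possible successors.

\end{document}
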